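\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\Bq}{(B^{\mathrm{q}})}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Perf}{Perf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title[$K$-groups of finitely presented rings]{The algebraic $K$-groups of finitely presented rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sequences of abelian groups are the algebraic $K$-groups of a finitely presented ring: they are exactly the recursively presented ones. The existence of Grayson's presentation via binary complexes is therefore the only restriction on these groups. The main step is a Higman embedding theorem that preserves $K$-theory: every recursively presented unital ring is a corner of a finitely presented ring with the same $K$-theory spectrum.
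\end{abstract}

\maketitle

\section*{Introduction}

A presentation of a group by generators and relations raises two hopes. One is that theorems about the group can be proved by manipulating the relations, and the other is that the group can be computed. The higher algebraic $K$-groups had no such presentation until Grayson \cite{Gra}, going beyond Nenashev's description of $K_1$ \cite{Nen}, found one in terms of acyclic binary multicomplexes. Harris \cite{Har} pursued the first hope, and derived the additivity, resolution and cofinality theorems from the presentation. Later work has made the presentation smaller by bounding the length of the complexes \cite{KW,Koc}. This paper concerns the second hope.

The natural input for a computation is a \emph{finitely presented ring}, that is, a quotient of a free unital ring $\Z\langle x_1,\dots,x_m\rangle$ by a finitely generated two-sided ideal. For such a ring a machine can list Grayson's generators and relations, so the $K$-groups form a \emph{recursively presented} sequence (Definition \ref{def:sequence}). They need not be finitely generated, as $K_1(\Z[x,y]/(y^2))$ shows. One might still expect a normal form for their elements, or some restriction on the groups that occur. Our main theorem says that there is nothing further to be found.

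\begin{theorem}[Realisation]
Let $(A_n)_{n\in\Z}$ be a sequence of abelian groups. There is a finitely presented ring $S$ with $K_n(S)\cong A_n$ for all $n\in\Z$ if and only if the sequence is recursively presented.
\end{theorem}

For example, some finitely presented ring has $K_n\cong\Q$ for every $n$. The passage to finite presentations is made by the following theorem, which holds at the level of spectra.

\begin{theorem}[Embedding]
Let $R$ be a recursively presented unital ring. There are a finitely presented ring $S$ and an idempotent $e\in S$ such that $R\cong eSe$ and the inclusion induces an equivalence $K(R)\simeq K(S)$.
\end{theorem}

Thus $K(\Q)$, $K(\overline{\Q})$ and $K(\overline{\mathbb F}_2)$ are $K$-theory spectra of finitely presented rings. The same inclusion preserves every localising invariant, such as Hochschild homology and topological cyclic homology. The constructions are algorithmic, and they show that no improvement of Grayson's presentation can make the $K$-groups computable in general.

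\begin{theorem}[Undecidability]
There is a finitely presented ring none of whose $K$-groups has a presentation with solvable word problem. For each $n\in\Z$, the problem of deciding from a finite presentation of $S$ whether $K_n(S)=0$ is $\Pi^0_2$-complete.
\end{theorem}

The models for these statements come from group theory. Higman \cite{Hig} embedded every recursively presented group in a finitely presented one, and Belyaev \cite{Bel} did the same for rings, with no control over $K$-theory. Baumslag, Dyer and Miller \cite{BDM} showed that the homology groups of a finitely presented group are recursively presented, and that every recursively presented abelian group occurs in any given degree $n\geq3$. The analogue of our embedding theorem for group homology is false, since $H_1$ and $H_2$ of a finitely presented group are finitely generated. In $K$-theory, the closest results known to us impose no finiteness condition. Every countable abelian group is $K_0$ of a simple ring \cite{AGP}, and Ramzi, Sosnilo and Winges \cite{RSW} proved that every spectrum is the $K$-theory of a stable $\infty$-category. For computably presented $C^*$-algebras, a non-computability result for $K$-theory is proved in \cite{EGMM}.

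The proofs run as follows. Section \ref{background} deduces from Grayson's theorem that the groups $K_n$, $n\geq0$, are recursively presented. In section \ref{swindle} we write down an Eilenberg swindle with finitely many generators and relations. In section \ref{embedding} we store all the elements of $R$ in one infinite diagonal matrix, impose the relations of $R$ by finitely many matrix equations, and use the swindle to cancel the $K$-theory that has been added. Both constructions are purely algebraic. In section \ref{realisation} we build recursively presented rings with prescribed $K$-groups. This step uses Leary's version of the Kan--Thurston theorem and the vanishing of the lower $K$-groups of torsion-free CAT(0) groups.

Our rings are very far from commutative. The theorems say nothing about finitely generated commutative rings, where Bass's conjecture predicts finitely generated $K$-groups in the regular case.

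\section{Recursive presentations of $K$-groups}
\label{background}

In this section we fix our conventions, recall Grayson's theorem, and draw from it the restriction that will turn out to be the only one.

Rings are associative. They need not have units, and homomorphisms need not preserve units, unless we say so. Tensor products are over $\Z$, and $0\in\N$. For a unital ring $R$ we write $K(R)$ for the non-connective $K$-theory spectrum. For any ring $R$, with unitalisation $R_+=\Z\oplus R$, we let $K(R)$ be the fibre of $K(R_+)\to K(\Z)$. The two definitions agree for unital rings, and the second is functorial for all homomorphisms. For a countable set $\Omega$, let $L_\Omega(R)$ be the ring of $\Omega\times\Omega$ matrices with finitely many non-zero entries in each row and in each column. Let $M_\Omega(R)$ be the ideal of matrices with finitely many non-zero entries.

An \emph{infinite sum ring} \cite{Wag} is a unital ring $C$ with elements $s_0,s_1,t_0,t_1$ and a unital endomorphism $g$ such that
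\begin{equation}\label{sum}
t_is_j=\delta_{ij},\qquad s_0t_0+s_1t_1=1,\qquad g(c)=s_0ct_0+s_1g(c)t_1\quad(c\in C).
\end{equation}
If $C$ is an infinite sum ring then so is $C\otimes B$, for every unital $B$. We use the following standard facts.

\begin{itemize}
\item[(K1)] $K$ commutes with filtered colimits and with finite products of unital rings. For unital $R$, the inclusion of any finite diagonal block $M_m(R)\to M_\Omega(R)$ is an equivalence on $K$-theory. It identifies both sides with $K(R)$ by Morita invariance.
\item[(K2)] An ideal $I\subseteq R$ gives an exact sequence
\[K_1(R)\to K_1(R/I)\to K_0(I)\to K_0(R)\to K_0(R/I)\to K_{-1}(I)\to\cdots\]
\cite[Chapter XII]{Bass}. If $I$ is a filtered union of unital rings, then $K(I)\to K(R)\to K(R/I)$ is a fibre sequence \cite{Sus,Tam}.
\item[(K3)] $K(C)\simeq0$ for every infinite sum ring $C$ \cite{Wag}.
\item[(K4)] $K(F)\simeq 0$ for every free non-unital ring $F$ \cite{Ger,Wal}.
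\end{itemize}

\begin{defn}
A ring is \emph{recursively presented} if it has a presentation with generators $x_0,x_1,\dots$ and a recursively enumerable set of relations. An \emph{enumeration} of a ring $R$ is a surjection $\N\to R$, $n\mapsto r_n$, for which the sets
\[\mathrm{Add}=\{(i,j,l): r_i+r_j=r_l\},\qquad \mathrm{Mul}=\{(i,j,l): r_ir_j=r_l\}\]
are recursively enumerable. When $R$ is given as a unital ring we require $r_0=1$. A homomorphism of enumerated rings is \emph{computable} if it is induced by a recursive function on indices.
\end{defn}

A ring has an enumeration if and only if it is recursively presented. Indeed an enumeration is a presentation, and a presentation gives an enumeration by listing the elements of the free ring. In an enumerated ring the true equations can be listed, although equality need not be decidable.

We call a construction \emph{effective} if an algorithm turns programs for its input into programs for its output. The following constructions on enumerated rings are effective: unitalisations, the rings $M_\N(R)$, tensor products, kernels and fibre products of computable homomorphisms, and direct sums and colimits of effectively given sequences. In each case the result has an evident recursive presentation, or is a recursively enumerable subring of a ring that has one.

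\begin{defn}\label{def:sequence}
A sequence $(A_n)$ of abelian groups is \emph{recursively presented} if there is a recursively enumerable set of pairs $(n,w)$, with $w\in\bigoplus_\N\Z$, such that each $A_n$ is isomorphic to the quotient of $\bigoplus_\N\Z$ by the elements $w$ that are paired with $n$.
\end{defn}

Let $\mc N$ be an idempotent complete exact category. An \emph{acyclic binary complex} in $\mc N$ is a bounded graded object with two differentials, each of which factors through short exact sequences. These objects form an exact category $B^{\mathrm q}\mc N$ under term-wise exact sequences, so the construction can be iterated. An object of $\Bq^n\mc N$ is \emph{diagonal} if its two differentials agree in at least one of the $n$ directions.

\begin{thm}[{\cite[Corollary 7.4]{Gra}}]\label{grayson}
For $n\geq0$ the group $K_n\mc N$ has a generator $[X]$ for each object $X$ of $\Bq^n\mc N$. The relations are $[X]=[X']+[X'']$ for each short exact sequence $X'\rightarrowtail X\twoheadrightarrow X''$, and $[X]=0$ for each diagonal $X$.
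\end{thm}

\begin{prop}\label{necessity}
For an enumerated unital ring $R$, the sequence $(K_n(R))_{n\geq0}$ is recursively presented, effectively in $R$.
\end{prop}

\begin{proof}
Let $\mc N$ be the category of finitely generated projective $R$-modules. Describe its objects by idempotent matrices, its morphisms by matrices, and the entries of these by their indices. A short sequence in $\mc N$ is exact if and only if it has a splitting, and a splitting consists of two more matrices satisfying finitely many equations.

Consider the assertions that a finite array of matrices is an object of $\Bq^n\mc N$, a diagonal object, or a short exact sequence. By induction on $n$, each of them holds if and only if there are finitely many further matrices satisfying an explicit finite list of equations in $R$. The true assertions can therefore be listed, uniformly in $n$. This lists the generators and relations of Theorem \ref{grayson}. Different descriptions of one object are identified by the relations, because an isomorphism is a short exact sequence.
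\end{proof}

\section{The swindle theorem}
\label{swindle}

The cone and suspension rings of Karoubi and Wagoner are built from infinite matrices, and their use depends on an Eilenberg swindle. We show in this section that finitely many generators and relations suffice for this purpose. Our method is to control one row and one column of a matrix representation, and to allow the representation to have a kernel elsewhere.

\begin{defn}\label{envelope}
Let $R$ be a unital ring and $\Omega$ a countable set with a base point $0$. An \emph{envelope} of $R$ is a unital ring $C$ with an idempotent $p$ and a unital homomorphism $\rho:C\to L_\Omega(R)$, such that $\rho(p)$ is the matrix unit $E_{00}$ and $\rho$ restricts to bijections
\[Cp\to L_\Omega(R)E_{00},\qquad pC\to E_{00}L_\Omega(R).\]
We write $e_v\in Cp$ and $e_v^*\in pC$ for the elements that map to $E_{v0}$ and $E_{0v}$.
\end{defn}

\begin{thm}[Swindle]\label{thm:swindle}
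There is a finitely presented envelope $\Gamma$ of $\Z$ that is an infinite sum ring.
\end{thm}

We begin with some formal properties of envelopes.

\begin{lem}\label{formal}
Let $C$ be an envelope of $R$.
\begin{enumerate}
\item The map $\rho$ induces isomorphisms $pCp\cong R$ and $CpC\cong M_\Omega(R)$. The multiplication map $Cp\otimes_RpC\to CpC$ is bijective.
\item The quotient of $C$ by an ideal contained in $\ker\rho$ is an envelope of $R$.
\item If $C'$ is an envelope of $R'$, then $C\otimes C'$ is an envelope of $R\otimes R'$.
\end{enumerate}
\end{lem}

\begin{proof}
The definition gives $pCp\cong R$, and shows that $Cp$ and $pC$ are free $R$-modules on the $e_v$ and the $e^*_v$. Hence the composite $Cp\otimes_RpC\to CpC\to M_\Omega(R)$ is bijective. Its first map is surjective, and (1) follows. For (2), the two bijections in the definition factor through the corresponding surjections onto the quotient. For (3), use the index set $\Omega\times\Omega'$ and note that $(C\otimes C')(p\otimes p')=Cp\otimes C'p'$, and similarly on the other side.
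\end{proof}

\begin{ex}\label{toeplitz}
The ring $T=\Z\langle a,b\rangle/(ba-1)$ is spanned by the monomials $a^ib^j$. It is an envelope of $\Z$ with $\Omega=\N$ and $p=1-ab$, where $\rho(a)$ is the shift $e_n\mapsto e_{n+1}$ and $\rho(b)$ is its transpose. So $T^{\otimes d}$ is a finitely presented envelope of $\Z$ with $\Omega=\N^d$. We write $a_i,b_i,p_i$ for the copies of $a,b,p$ in the $i$th factor, and use the same letters for their matrices. In this envelope $p=p_1\cdots p_d$, and
\[e_v=a_1^{v_1}\cdots a_d^{v_d}p,\qquad e_v^*=p\,b_1^{v_1}\cdots b_d^{v_d}.\]
\end{ex}

Call a matrix $z\in L_\Omega(\Z)$ \emph{locally nilpotent} if each basis vector is killed by some power of $z$. For $x,c,z\in L_\Omega(\Z)$, call the series
\[\sum_{n\geq0}x^ncz^n\]
\emph{admissible} if $z$ and the transpose $x^\tr$ are locally nilpotent. Only finitely many terms then contribute to any given row or column. The sum $Y$ therefore lies in $L_\Omega(\Z)$, and it satisfies $Y=c+xYz$. This one equation is enough to adjoin $Y$ to an envelope.

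\begin{lem}\label{series}
Let $C$ be an envelope of $\Z$, and let $x,c,z\in C$ be such that $Y=\sum\rho(x)^n\rho(c)\rho(z)^n$ is admissible. Let $C'$ be obtained from $C$ by adjoining a generator $y$ and the relation $y=c+xyz$. Then $C'$ is an envelope of $\Z$, with $\rho(y)=Y$.
\end{lem}

\begin{proof}
In $C'$ we have $y=\sum_{n<m}x^ncz^n+x^myz^m$ for every $m$. As $\rho$ is injective on $Cp$, we have $z^me_v=0$ in $C$ for large $m$. So $ye_v$ lies in the image of $Cp$. That image is therefore a left ideal of $C'$, and it equals $C'p$. The bijection $Cp\to L_\Omega(\Z)E_{00}$ thus factors through a surjection onto $C'p$, so $\rho$ is bijective on $C'p$. The same argument applies to $pC'$, since $e_v^*x^m=0$ for large $m$.
\end{proof}

Let $\mc A_d$ be the smallest subring of $L_{\N^d}(\Z)$ that contains the $a_i$ and $b_i$ and is closed under sums of admissible series. The transpose of an admissible series is admissible, so $\mc A_d$ is closed under transposition.

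\begin{cor}\label{attain}
Every finite subset of $\mc A_d$ lies in $\rho(D)$ for some finitely presented envelope $D$ of $\Z$. Moreover $D$ receives a unital homomorphism from $T^{\otimes d}$ that is compatible with $p$ and $\rho$.
\end{cor}

\begin{proof}
The given matrices are built from the $a_i$ and $b_i$ by ring operations and finitely many admissible series. Start with $T^{\otimes d}$ and apply Lemma \ref{series} once for each series.
\end{proof}

An endomorphism $g$ as in \eqref{sum} appears to need infinitely many generators $x,g(x),g^2(x),\dots$. We avoid this by making $g^2$ conjugate to $g$. The same mechanism gives the finitely presented universal conjugacy idempotent of Freyd and Heller \cite{FH}.

\begin{proof}[Proof of Theorem \ref{thm:swindle}]
We first construct some matrices in $\mc A_1$. Put
\[s_0=\sum_n (a^{2})^npb^n,\qquad s_1=as_0,\qquad t_i=s_i^\tr.\]
Then $s_0e_m=e_{2m}$ and $s_1e_m=e_{2m+1}$. So the first two equations of \eqref{sum} hold, and $t_1$ is locally nilpotent. Put $w_n=s_1^ns_0$. We have $w_ne_m=e_{\mu(n,m)}$, where $\mu(n,m)=2^n(2m+1)-1$ is a bijection $\N^2\to\N$. The formula
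\[X^\infty=\sum_nw_nXw_n^\tr=\sum_ns_1^n(s_0Xt_0)t_1^n\]
therefore defines a unital endomorphism of $L_\N(\Z)$, and $X^\infty=s_0Xt_0+s_1X^\infty t_1$.

Next put
\[h_0=\sum_n(s_1^2)^n(s_0t_0)t_1^n=\sum_nw_{2n}w_n^\tr,\qquad h_1=s_1h_0=\sum_nw_{2n+1}w_n^\tr.\]
The matrix $h_1^\tr$ is locally nilpotent, and $h_1^mh_0=\sum_nw_{\mu(m,n)}w_n^\tr$. Hence
\[u=\sum_ms_1^m(s_0h_0^\tr)(h_1^\tr)^m=\sum_{m,n}w_mw_nw_{\mu(m,n)}^\tr\]
belongs to $\mc A_1$. It is a permutation matrix, and for every $X$ we have
\begin{equation}\label{conjugate}
uX^\infty u^\tr=\sum_{m,n}w_mw_nXw_n^\tr w_m^\tr=(X^\infty)^\infty.
\end{equation}

By Corollary \ref{attain} there is a finitely presented envelope $D$ of $\Z$ with elements $s_0,s_1,t_0,t_1,u,\bar u$ that map to the matrices $s_0,s_1,t_0,t_1,u,u^\tr$. Choose a finite presentation of $D$ whose generating set $G$ includes these six elements. Let $G'=\{x':x\in G\}$ be a second copy of $G$, and let $\Phi$ be the free unital ring on $G\sqcup G'$. Extend $\rho$ to $\Phi$ by $\rho(x')=\rho(x)^\infty$. Define a unital endomorphism $g$ of $\Phi$ by
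\[g(x)=x',\qquad g(x')=ux'\bar u\qquad(x\in G).\]
By \eqref{conjugate}, the equation $\rho(g(f))=\rho(f)^\infty$ holds for the generators, and so for all $f\in\Phi$.

Let $W\subseteq\Phi$ be the finite set that consists of the defining relators of $D$ together with
\begin{gather*}
t_is_j-\delta_{ij},\qquad s_0t_0+s_1t_1-1,\qquad u\bar u-1,\qquad\bar uu-1,\\
g(y)-s_0yt_0-s_1g(y)t_1,\qquad g^2(y)-ug(y)\bar u\qquad(y\in G\sqcup G').
\end{gather*}
Both $W$ and $g(W)$ lie in $\ker\rho$. Let $\Gamma$ be the quotient of $\Phi$ by the ideal generated by $W\cup g(W)$.

The ring obtained from $D$ by adjoining the generators $x'$ and the relations $x'=s_0xt_0+s_1x't_1$ is an envelope, by Lemma \ref{series}. Since $\Gamma$ is a quotient of this ring by elements of $\ker\rho$, it is an envelope too.

The maps $f\mapsto g^2(f)$ and $f\mapsto ug(f)\bar u$ are unital homomorphisms $\Phi\to\Gamma$. They agree on the generators, so they are equal. In particular $g^2(W)$ vanishes in $\Gamma$, and $g$ descends to an endomorphism of $\Gamma$. Finally, $g$ and $f\mapsto s_0ft_0+s_1g(f)t_1$ are unital endomorphisms of $\Gamma$ that agree on the generators. So \eqref{sum} holds in $\Gamma$.
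\end{proof}

\section{The embedding theorem}
\label{embedding}

Higman's proof of his theorem first encodes a recursively enumerable set in a finitely presented group, and then removes the infinitely many relations by a doubling construction. Our proof also has an encoding step and a doubling step. The difference is that we must know the $K$-theory of the result, and envelopes make this possible.

\begin{thm}[Embedding]\label{thm:embedding}
Let $R$ be an enumerated unital ring. There are a finitely presented ring $S$ and an idempotent $e\in S$ such that $R\cong eSe$ and the inclusion induces an equivalence $K(R)\simeq K(S)$. A finite presentation of $S$ can be computed from the enumeration.
\end{thm}

The encoding step is the following proposition, which we prove after the theorem.

\begin{prop}\label{fp-envelope}
Every enumerated unital ring $R$ has a finitely presented envelope $C$. A finite presentation of $C$, and words representing the elements $r_n\in R\cong pCp$, can be computed from the enumeration.
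\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
Tensor the envelope of Proposition \ref{fp-envelope} with the ring $\Gamma$ of Theorem \ref{thm:swindle}. By Lemma \ref{formal}(3), this gives a finitely presented envelope $C$ of $R$ that is an infinite sum ring. Identify $R$ with $pCp$. Let $R^\sharp$ be the ring obtained from $C$ by adjoining a generator $q$ and the relations
\begin{equation}\label{double}
q^2=q=pq=qp,\qquad qr=rq\quad(r\in R).
\end{equation}
There are two retractions $R^\sharp\to C$, given by $q\mapsto0$ and by $q\mapsto p$.

For $c\in C$ we have $qcq=q(pcp)q=(pcp)q$. The additive span $J$ of the elements $cqc'$, with $c,c'\in C$, is therefore the ideal generated by $q$. The first retraction shows that $R^\sharp/J\cong C$. By \eqref{double} there is a well-defined surjection
\[Cp\otimes_RpC\to J,\qquad x\otimes y\mapsto xqy.\]
Its composite with the second retraction is the bijection $Cp\otimes_RpC\to CpC$ of Lemma \ref{formal}(1). So the second retraction restricts to a ring isomorphism $J\cong CpC\cong M_\Omega(R)$, which takes $q$ to $E_{00}$. In particular $r\mapsto rq$ is an isomorphism from $R$ to $qR^\sharp q=qJq$.

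By (K1), the inclusion $R\to J$ is an equivalence on $K$-theory. By (K2) there is a fibre sequence $K(J)\to K(R^\sharp)\to K(C)$, and $K(C)\simeq0$ by (K3). Hence $K(R)\simeq K(R^\sharp)$.

The ring $R^\sharp$ is always finitely generated and recursively presented. If $R$ is finitely generated then $R^\sharp$ is finitely presented, because it suffices to impose $qr=rq$ for the generators of $R$. So $S=(R^\sharp)^\sharp$ is finitely presented. A corner of a corner is a corner, and both of the inclusions $R\to R^\sharp\to S$ are equivalences on $K$-theory. Every step is effective.
\end{proof}

We turn to the proposition. Storing countably many elements in a single infinite matrix is a familiar way of reducing the number of generators of a ring; see \cite{Berg}. To reduce the number of relations as well, we use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, as is done in the proof of Higman's theorem in \cite[Chapter IV]{LS}. It states that every recursively enumerable subset of $\N^3$ is the projection of the set of solutions in some $\N^d$ of a polynomial equation with integer coefficients. The equation can be computed from a program that lists the set.

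By introducing variables for subexpressions and for copies of variables, we may replace the equation by a finite system of equations of the forms
\begin{equation}\label{basic}
v_i=1,\qquad v_i=v_j,\qquad v_i+v_j=v_l,\qquad v_iv_j=v_l,
\end{equation}
in which $i,j,l$ are distinct. For $Z\subseteq\N^d$, let $P_Z\in L_{\N^d}(\Z)$ be the diagonal matrix with entry $1$ at the points of $Z$ and $0$ elsewhere.

\begin{lem}\label{diophantine}
If $Z\subseteq\N^d$ is the solution set of a finite system of equations \eqref{basic}, then $P_Z\in\mc A_d$.
\end{lem}

\begin{proof}
Since $P_{Z\cap Z'}=P_ZP_{Z'}$, it is enough to treat a single equation. For the first three forms, the matrices are
\[a_ip_ib_i,\qquad\Delta_{ij}=\sum_n(a_ia_j)^np_ip_j(b_ib_j)^n,\qquad\sum_n(a_ia_l)^np_i\Delta_{jl}(b_ib_l)^n.\]
For the last form, put $h=\sum_n(a_ja_l)^np_jb_j^n$. This matrix acts on basis vectors by adding the coordinate $v_j$ to the coordinate $v_l$, and it commutes with $a_i$ and $b_i$. So $(a_ih)^n$ maps the basis vectors with $v_i=v_l=0$ bijectively onto those with $v_i=n$ and $v_l=nv_j$. The required matrix is therefore
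\[\sum_n(a_ih)^np_ip_l(h^\tr b_i)^n.\]
All of these series are admissible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fp-envelope}]
Choose $d\geq3$ and solution sets $Z_+,Z_\times\subseteq\N^d$ of systems \eqref{basic} whose projections to the first three coordinates are $\mathrm{Add}$ and $\mathrm{Mul}$. By Lemma \ref{diophantine} and Corollary \ref{attain}, there is a finitely presented envelope $D$ of $\Z$, receiving a map from $T^{\otimes d}$, with elements $P_+,P_\times,\Delta_{12},\Delta_{13}$ that map to $P_{Z_+},P_{Z_\times},\Delta_{12},\Delta_{13}$. Let $C$ be obtained from $D$ by adjoining three generators $y_1,y_2,y_3$ and the following finitely many relations:
\begin{itemize}
\item[(a)] $y_j$ commutes with $a_i$ and $b_i$ whenever $i\neq j$;
\item[(b)] $(y_1-y_j)\Delta_{1j}=0=\Delta_{1j}(y_1-y_j)$ for $j=2,3$;
\item[(c)] $y_1p=p$, \ $(y_1+y_2-y_3)P_+=0$, \ and $(y_1y_2-y_3)P_\times=0$.
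\end{itemize}
Define $\rho:C\to L_{\N^d}(R)$ on $D$ through the map $\Z\to R$, and let $\rho(y_j)$ be the diagonal matrix with entry $r_{v_j}$ at $v$. These matrices satisfy (a), (b) and (c), so $\rho$ is well defined. Put
\[\xi_n=pb_1^ny_1a_1^np\in pCp,\]
so that $\rho(\xi_n)=r_nE_{00}$. We claim that in $C$
\begin{equation}\label{diagonal}
y_je_v=e_v\xi_{v_j},\qquad e_v^*y_j=\xi_{v_j}e_v^*\qquad(v\in\N^d,\ j=1,2,3).
\end{equation}

Fix $n$ and $j\in\{2,3\}$. Let $w\in\N^d$ have $w_1=w_j=n$ and all other coordinates zero. We have $\Delta_{1j}e_w=e_w$, because this holds in the envelope $D$. So (b) gives $y_1e_w=y_je_w$. Call this element $\eta$. Each idempotent $\pi_i=a_i^{w_i}p_ib_i^{w_i}$ satisfies $\pi_ie_w=e_w$. If $i\neq1$ then $\pi_i$ commutes with $y_1$, and $\pi_1$ commutes with $y_j$. Hence $\pi_i\eta=\eta$ for every $i$. The product of the $\pi_i$ is $e_we_w^*$, and $e_w^*y_1e_w=\xi_n$ by (a). Therefore
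\[y_1e_w=y_je_w=e_we_w^*y_1e_w=e_w\xi_n.\]
Any $e_v$ with $v_1=n$ is obtained from $e_w$ by left multiplication by elements $a_i,b_i$ with $i\neq1$, and these commute with $y_1$. Likewise, any $e_v$ with $v_j=n$ is obtained from $e_w$ by elements that commute with $y_j$. This proves the first half of \eqref{diagonal}. The second half follows in the same way from $\Delta_{1j}(y_1-y_j)=0$, by multiplying on the right.

Let $R'\subseteq pCp$ be the subring generated by the $\xi_n$. The first relation in (c) gives $\xi_0=p$. Multiply the other two on the left by $e_v^*$ and on the right by $e_v$, for $v$ in $Z_+$ or $Z_\times$ respectively. By \eqref{diagonal} we obtain
\[\xi_i+\xi_j=\xi_l\quad\text{for }(i,j,l)\in\mathrm{Add},\qquad\xi_i\xi_j=\xi_l\quad\text{for }(i,j,l)\in\mathrm{Mul}.\]
These relations and $r_0=1$ present $R$, so $r_n\mapsto\xi_n$ is a surjective homomorphism $R\to R'$. It is injective because $\rho(\xi_n)=r_nE_{00}$.

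Finally, the subgroup $\sum_ve_vR'$ of $Cp$ contains $p$. It is stable under left multiplication by $D$, since $D$ is an envelope of $\Z$, and by the $y_j$, by \eqref{diagonal}. It is therefore all of $Cp$. As $\rho$ identifies $R'$ with $R$, it maps $Cp$ bijectively onto $L_{\N^d}(R)E_{00}$. The same argument applies to $pC$.
\end{proof}

\begin{rem}
Every corner of a finitely presented ring has an evident enumeration. So the recursively presented unital rings are exactly the corners of finitely presented rings.
\end{rem}

\begin{rem}
The inclusion $R\to S$ is an equivalence for every localising invariant in the sense of \cite{BGT}. Indeed, the isomorphism $J\cong M_\Omega(R)$ shows that $R^\sharp q$ is a free $R$-module and that $R^\sharp q\otimes_RqR^\sharp\to J$ is bijective. Thus $J$ is a stratifying ideal \cite{CPS}, and by \cite{Nee} the sequence
\[\Perf(R)\to\Perf(R^\sharp)\to\Perf(C)\]
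is exact. The functor induced by $g$ is an Eilenberg swindle on $\Perf(C)$, so every localising invariant vanishes on that category.
\end{rem}

\section{The realisation theorem}
\label{realisation}

By the embedding theorem, it remains to construct recursively presented rings with prescribed $K$-groups. Like \cite{RSW}, we lift cofibres and shifts of spectra to the objects whose $K$-theory is being taken. Since we must stay among rings, our substitute for looping works only in non-positive degrees. We correct it by killing all the positive $K$-groups.

\begin{thm}[Realisation]\label{thm:realisation}
A sequence $(A_n)_{n\in\Z}$ of abelian groups is isomorphic to $(K_n(S))_{n\in\Z}$ for some finitely presented ring $S$ if and only if it is recursively presented. The passage is effective in both directions.
\end{thm}

The first ingredient is the usual mapping cone, made effective by the swindle theorem.

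\begin{lem}\label{cone}
For each homomorphism of rings $f:A\to B$ there are a unital ring $\Cone(f)$ and a homomorphism $B\to\Cone(f)$ that induces an equivalence from the cofibre of $K(f)$ to $K(\Cone(f))$. The construction is effective on computable homomorphisms of enumerated rings.
\end{lem}

\begin{proof}
Let $\Gamma$ be as in Theorem \ref{thm:swindle}, and put $\Sigma=\Gamma/\Gamma p\Gamma$. A unital ring $U$ is an envelope of itself, with $\Omega$ a point. By Lemma \ref{formal}, the kernel of $\Gamma\otimes U\to\Sigma\otimes U$ is therefore $M_\N(U)$. Define $\Cone(f)$ to be the fibre product of
\[\Gamma\otimes B_+\longrightarrow\Sigma\otimes B_+\longleftarrow\Sigma\otimes A_+.\]
There is a map of extensions
\[
\xymatrix{
M_\N(A_+)\ar[r]\ar[d]&\Gamma\otimes A_+\ar[r]\ar[d]&\Sigma\otimes A_+\ar@{=}[d]\\
M_\N(B_+)\ar[r]&\Cone(f)\ar[r]&\Sigma\otimes A_+.
}
\]
By (K2), the functor $K$ takes the left square to a pushout. By (K1) and (K3), the spectrum $K(\Cone(f))$ is then the cofibre of $K(A_+)\to K(B_+)$, which is the cofibre of $K(f)$. The construction is effective because $\Gamma$ and $\Sigma$ are finitely presented.
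\end{proof}

In particular, $\Cone(0\to R)$ is a unital ring with the same $K$-theory as $R$, and
\begin{equation}\label{suspend}
K_n(\Cone(R\to0))\cong K_{n-1}(R)\qquad(n\in\Z).
\end{equation}
The second ingredient is the following proposition, whose proof we postpone.

\begin{prop}\label{truncate}
From an enumerated ring $R$ one can effectively construct an enumerated unital ring $\tau R$ with $K_n(\tau R)\cong K_n(R)$ for $n\leq0$ and $K_n(\tau R)=0$ for $n>0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:realisation}]
Let $S$ be finitely presented. By \eqref{suspend}, the group $K_{-n}(S)$ is $K_0$ of an enumerated unital ring that is constructed effectively from $S$ and $n>0$. So Proposition \ref{necessity} shows that the whole sequence $(K_n(S))_{n\in\Z}$ is recursively presented.

For the converse, let $A$ be a recursively presented abelian group. We shall effectively construct, for each $n\in\Z$, an enumerated unital ring $R(A,n)$ whose $K_n$ is $A$ and whose other $K$-groups vanish.

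Adjoin to each generator $x$ of $A$ a generator $\bar x$ with $x+\bar x=0$. We may then list the relations in the form $\sum_ic_{ji}x_i=0$, for $j\in\N$, with all $c_{ji}\geq0$. Define
\[f:\bigoplus_{j\in\N}\Z\longrightarrow\bigoplus_{i\in\N}M_\N(\Z)\]
by sending the unit of the $j$th summand to an idempotent whose $i$th component is diagonal of rank $c_{ji}$. We use disjoint diagonal positions for different $j$, so that $f$ is a ring homomorphism. By (K1), the $K$-theory of each side is a sum of copies of the connective spectrum $K(\Z)$, and the cokernel of $K_0(f)$ is $A$. Hence $\Cone(f)$ has $K_0\cong A$ and no negative $K$-groups. Put $R(A,0)=\tau\Cone(f)$.

For $n>0$ put $R(A,n)=\Cone(R(A,n-1)\to0)$, and use \eqref{suspend}. For $n<0$, let $F$ be the free non-unital ring on $x_0,x_1,\dots$, and let $I$ be the kernel of the surjection $F\to R(A,n+1)$ given by the enumeration. By (K2) and (K4),
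\[K_m(I)\cong K_{m+1}(R(A,n+1))\qquad(m\leq0).\]
So we may put $R(A,n)=\tau I$.

Now let $(A_n)$ be a recursively presented sequence. The ring $R=\bigoplus_{n\in\Z}R(A_n,n)$ is enumerated, and $K_n(R)\cong A_n$ for all $n$ by (K1). Apply Theorem \ref{thm:embedding} to the unital ring $\Cone(0\to R)$.
\end{proof}

To prove Proposition \ref{truncate} we need a supply of rings that accounts for all positive $K$-groups and contributes nothing in the other degrees. Let $\mc G$ be the class of fundamental groups of finite, connected, locally CAT(0) cubical complexes. Such complexes are aspherical. They can be recognised by an algorithm, by Gromov's criterion that all vertex links be flag complexes. For a group $G$, let $\widetilde K(\Z G)$ be the fibre of the map $K(\Z G)\to K(\Z)$ induced by the augmentation. We use two theorems.

\begin{itemize}
\item[(G1)] For every finite simplicial complex $X$ there are a finite locally CAT(0) cubical complex $T_X$ and a map $T_X\to X$ that is an isomorphism on homology \cite[Theorem A]{Lea}.
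\item[(G2)] If a torsion-free group $G$ acts properly, cocompactly and isometrically on a finite-dimensional CAT(0) space, then $\pi_n\widetilde K(\Z G)=0$ for $n\leq0$ \cite{BL,Weg}. This applies to every $G\in\mc G$.
\end{itemize}

A representation $\varphi:G\to\GL_m(R)$ over a unital ring $R$ induces a homomorphism $\Z G\to M_m(R)$, and hence a map $\varphi_*:\widetilde K(\Z G)\to K(R)$.

\begin{lem}\label{represent}
Let $R$ be a unital ring and $x\in K_n(R)$, with $n\geq1$. Then $x$ is in the image of $\varphi_*$ for some $G\in\mc G$ and some $\varphi:G\to\GL_m(R)$.
\end{lem}

\begin{proof}
The base component of $\Omega^\infty K(R)$ is $B\GL(R)^+$, so the counit $\Sigma^\infty B\GL(R)^+\to K(R)$ is surjective on $\pi_n$. The map $B\GL(R)\to B\GL(R)^+$ is a homology isomorphism, and hence a stable equivalence. Thus $x$ comes from a stable homotopy class of $B\GL(R)$. That class comes from a finite connected simplicial complex $X$ with a pointed map to $B\GL(R)$.

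By (G1) we may replace $X$ by $T_X\simeq BG$, with $G\in\mc G$. The map $BG\to B\GL(R)$ is induced by a homomorphism $\varphi$, which lands in some $\GL_m(R)$ because $G$ is finitely generated. By naturality and Morita invariance, the resulting map $\Sigma^\infty BG\to K(R)$ is the composite
\[\Sigma^\infty BG\to\Sigma^\infty B\GL_1(\Z G)\to K(\Z G)\to K(M_m(R))\simeq K(R).\]
The augmentation is trivial on $G$, so the map $\Sigma^\infty BG\to K(\Z G)$ lifts to $\widetilde K(\Z G)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{truncate}]
Replacing $R$ by $\Cone(0\to R)$, we may assume that $R$ is unital. List all finite, connected, locally CAT(0) cubical complexes, and compute a finite presentation of the fundamental group of each. A homomorphism from such a group to $\GL_m(R)$ is given by finitely many matrices satisfying finitely many equations. We can therefore produce a list
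\[\varphi_j:G_j\to\GL_{m_j}(R)\qquad(j\in\N),\]
with repetitions allowed, of all representations of groups in $\mc G$.

Consider the computable homomorphism
\[f:\bigoplus_j\Z G_j\longrightarrow M_\N(R)\times\bigoplus_j\Z.\]
Its first component places the $\varphi_j$ in disjoint diagonal blocks, and its second component is the sum of the augmentations. Put $R'=\Cone(f)$, and map $R$ to $R'$ through the corner of $M_\N(R)$. By (K1) and Lemma \ref{cone}, after cancelling the copies of $K(\Z)$, we have a cofibre sequence
\[\bigoplus_j\widetilde K(\Z G_j)\xrightarrow{\ (\varphi_{j*})\ }K(R)\longrightarrow K(R').\]
By (G2), the map $K_n(R)\to K_n(R')$ is an isomorphism for $n\leq0$. By Lemma \ref{represent}, it is zero for $n\geq1$.

Iterate this effective construction, and let $R_\infty$ be the colimit of $R\to R'\to R''\to\cdots$. By (K1) it has the required $K$-groups, and so does the unital ring $\tau R=\Cone(0\to R_\infty)$.
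\end{proof}

We finish with the consequences for decision problems. A presentation of an abelian group on generators $x_0,x_1,\dots$ has \emph{solvable word problem} if an algorithm decides which integral linear combinations of the generators vanish.

\begin{thm}[Undecidability]\leavevmode
\begin{enumerate}
\item There is a finitely presented ring none of whose $K$-groups has a presentation with solvable word problem.
\item For each $n\in\Z$, the set of finite presentations of rings $S$ with $K_n(S)=0$ is $\Pi_2^0$-complete. In particular, neither this set nor its complement is recursively enumerable.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) we use a standard example, similar to the one in \cite{EGMM}. Let $V$ be a recursively enumerable set of primes that is not recursive. The group $A=\bigoplus_{\ell\notin V}\Z/\ell$ is recursively presented: take a generator $x_\ell$ of order $\ell$ for every prime $\ell$, and add the relations $x_\ell=0$ for $\ell\in V$. Suppose that some presentation of $A$ had solvable word problem. We could then list the primes that occur as orders of elements of $A$. These form the complement of $V$, which is a contradiction. Now apply Theorem \ref{thm:realisation} to the constant sequence $A$.

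For (2), note that $K_n(S)=0$ if and only if, for every generator in the recursive presentation of Theorem \ref{thm:realisation}, there is a derivation showing that it vanishes. This is a $\Pi^0_2$ condition. Conversely, given a program listing a set $V\subseteq\N$, consider the abelian group with generators $x_i$, for $i\in\N$, and relations $x_i=0$, for $i\in V$. By Theorem \ref{thm:realisation} we can compute a finite presentation of a ring $S$ whose $K_n$ is this group. Then $K_n(S)=0$ if and only if $V=\N$, and the latter condition is $\Pi_2^0$-complete.
\end{proof}

\end{document}
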